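\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Holographic kinetic k-essence on both sides of the phantom divide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reconstruct the holographic dark energy of a flat FRW universe with minimally coupled, purely kinetic k-essence fields for every $c>0$, including the phantom crossing for $c<1$. The fields form sectors that interact only through gravity, each with a positive kinetic matrix, real sound speeds and a positive perturbation energy. We prove that a dark energy history has such a description if and only if $a^4(\rho+p)$ is bounded below, and we give the Lagrangian explicitly. The least number of fields is three for $c\geq1$, where the model is subluminal at all redshifts, and sixteen for $c<1$. The latter model reaches any prescribed finite scale factor, and a Wess--Zumino term extends it to the Big Rip. We also prove that a phantom phase requires superluminal sound and supersonic relative motion of the sectors.
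\end{abstract}

\maketitle

Supernova distances, the microwave background and baryon acoustic oscillations agree that the cosmic expansion is speeding up \cite{obs,desi}. In general relativity this calls for a dark energy whose pressure $p$ and density $\rho$ obey $w=p/\rho<-1/3$. A cosmological constant is the simplest choice, but its size is unexplained, and recent data hint at an evolution through the phantom divide $w=-1$ \cite{desi}.

Holographic dark energy ties the size of $\rho$ to an infrared length $L$. Saturating the bound of Cohen, Kaplan and Nelson \cite{ckn}, with the future event horizon as the cutoff, Li \cite{li} obtained
\begin{equation}\label{hde}
\rho=\frac{3c^2M_p^2}{L^2},\qquad
L=a\int_a^\infty\frac{d\tilde a}{H\tilde a^2},
\end{equation}
where $M_p$ is the reduced Planck mass and $c>0$. The fits reviewed in \cite{review} favour $c<1$, for which $w$ crosses $-1$.

Many scalar field descriptions of this model have been proposed \cite{zhang,review}. Cruz, Gonz\'alez-D\'{\i}az, Rozas-Fern\'andez and S\'anchez \cite{cruz} reconstructed a purely kinetic Lagrangian $F(X)$ for $c\geq1$ and $0\leq z\leq1.8$. The squared sound speed of such a field is $dp/d\rho$, which is negative for this history \cite{myung}. Lin found a covariant theory with four St\"uckelberg fields, which breaks down in the phantom regime \cite{lin}. Healthy crossings and reconstruction methods are known when the Lagrangian contains second derivatives of the field \cite{kgb}.

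With first derivatives alone there are strong obstructions, both for one field \cite{vikman} and for several \cite{dgnr,beltran}. The work closest to ours is that of Dubovsky, Gr\'egoire, Nicolis and Rattazzi \cite{dgnr}. They proved that a stable system of scalars obeys the null energy condition (NEC) if it is isotropic or subluminal. They also found stable, anisotropic and superluminal systems that violate it. Isotropic media with $w=-1$ and an indefinite Hamiltonian were studied in \cite{gyro}.

Our aim is to extend the correspondence of \cite{cruz} to all $c>0$, with no wrong-sign kinetic term and no gradient instability. We build anisotropic media of the kind discovered in \cite{dgnr} that follow a prescribed cosmic history. We then combine four of them so that the total stress is exactly isotropic, much as vector fields are combined in the cosmic triad \cite{triad}. Each medium is stable in the sense of \cite{dgnr}, but the four share no positive Hamiltonian. We show that this feature, the number of fields and the range of histories are all optimal.

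We consider a flat universe, $ds^2=dt^2-a^2d\bm x^2$, containing dust and dark energy, so that $3M_p^2H^2=\rho_m+\rho$. A prime denotes $d/d\ln a$, and we write
\begin{equation}
h=\rho+p=-\rho'/3,\qquad y^2=\rho/(3M_p^2H^2).
\end{equation}
For the holographic model one has \cite{li}
\begin{equation}\label{y}
y'=\frac{y(1-y^2)(c+2y)}{2c},\qquad w=-\frac{c+2y}{3c}.
\end{equation}
Thus $y$ grows from $0$ to $1$ as $a$ runs from $0$ to $\infty$. The first equation has an elementary integral, which fixes $\rho(a)=\rho_{m0}a^{-3}y^2/(1-y^2)$. From Eq.~(\ref{y}),
\begin{equation}\label{hp}
h=\frac{2(c-y)}{3c}\,\rho,\qquad
p'=-\frac{2c-3y+y^3}{c}\,p .
\end{equation}
For $c\geq1$ we have $0<y(1-y^2)<2(c-y)$, and therefore
\begin{equation}\label{ca}
c_a^2\equiv\frac{p'}{\rho'}
=w\left[1-\frac{y(1-y^2)}{2(c-y)}\right]\in(-1,0).
\end{equation}
In particular $h>0$ and $p'>0$ at all times. For $c<1$ the dark energy is phantom once $y>c$, and $a^4h\to-\infty$ at the Big Rip.

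We now turn to kinetic k-essence with finitely many fields, divided into disjoint sectors labelled by $s$:
\begin{equation}\label{action}
S_\phi=\sum_s\int d^4x\sqrt{-g}\,F_s(X_s^{AB}),
\end{equation}
where $X_s^{AB}=g^{\mu\nu}\partial_\mu\phi_s^A\partial_\nu\phi_s^B$. A single sector is allowed, and we omit $s$ when discussing one sector. The backgrounds have translation invariant gradients,
\begin{equation}\label{bg}
\phi^A=f^A(t)+\ell^A_ix^i,\qquad \ell_i^A={\rm const}.
\end{equation}
With the symmetric matrix $G_{AB}=2\,\partial F/\partial X^{AB}$, the field equations and the energy-momentum tensor are
\begin{gather}
\nabla_\mu(G_{AB}\nabla^\mu\phi^B)=0,\label{eom}\\
T_{\mu\nu}=G_{AB}\partial_\mu\phi^A\partial_\nu\phi^B-g_{\mu\nu}F.\label{T}
\end{gather}
By a history we mean any smooth solution $a(t),\rho,p$ of the flat Friedmann and conservation equations with $H>0$, on any time interval. The fields \emph{realise} it if they solve Eq.~(\ref{eom}) and their total $T_{\mu\nu}$ is that of a comoving fluid with density $\rho$ and pressure $p$.

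Short wavelength perturbations are governed by the quadratic Lagrangian $\mathcal L_2$ in a local inertial frame. Setting $\partial_\mu\delta\phi^A=\xi_\mu\zeta^A$ in $2\mathcal L_2$ gives
\begin{align}\label{Q}
Q(\xi;\zeta)={}&\xi^2G_{AB}\zeta^A\zeta^B\nonumber\\
&+4F_{AB,CD}(\xi\cdot\partial\phi^A)\zeta^B(\xi\cdot\partial\phi^C)\zeta^D,
\end{align}
where $F_{AB,CD}$ is the second derivative of $F$. Let $Q(\xi)$ be the matrix of this quadratic form in $\zeta$. We use the orthonormal frame of the comoving observer $u=(1,\bm0)$. We call a sector \emph{regular} if at each time there is a vector $U=(1,\bm v)$, with $|\bm v|<1$, such that
\begin{equation}\label{reg}
Q(u)>0,\qquad Q(\eta)<0\quad\text{for all }\eta\neq0,\ \eta\cdot U=0 .
\end{equation}
A realisation is regular if all its sectors are. This is Christodoulou's regular hyperbolicity \cite{chr}, with a timelike drift $U$; see \cite{cones} for its relation to stability. For $\bm v=0$ it is the usual positivity of the kinetic and gradient energies.

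To see its meaning, take a mode $\delta\phi=\zeta(t)e^{i\bm k\cdot\bm x}$ and put $D=\partial_t+i\bm v\cdot\bm k$ and $\eta_\mu=(-\bm v\cdot\bm k,\bm k)$. The mode obeys
\begin{equation}\label{mode}
Q(u)D^2\zeta+2iM D\zeta-Q(\eta)\zeta=0,
\end{equation}
with $M$ real and symmetric. Multiplying by $(D\zeta)^\dagger$ and taking the real part removes $M$ and shows that
\begin{equation}\label{E}
E=(D\zeta)^\dagger Q(u)D\zeta-\zeta^\dagger Q(\eta)\zeta
\end{equation}
is conserved. By Eq.~(\ref{reg}), $E$ is positive, so all frequencies are real. It is the energy associated with translations along $U$. Since $U$ is timelike, gravitons and ordinary particles also carry a positive amount of this energy. A regular sector therefore cannot produce them, together with its own quanta, out of the vacuum.

We first derive the restrictions that regularity places on a history. The second term of Eq.~(\ref{Q}) is symmetric under the exchange of $\xi\cdot\partial\phi$ and $\zeta$. Hence, for any two vectors $\xi$ and $\eta$,
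\begin{equation}\label{id}
Q(\xi;\eta\cdot\partial\phi)-Q(\eta;\xi\cdot\partial\phi)
=\xi^2T(\eta,\eta)-\eta^2T(\xi,\xi).
\end{equation}
For sector $s$ and a unit vector $\bm e$, define
\begin{equation}
h_s(\bm e)=T_{00}+T_{ij}e^ie^j,\qquad (\bm q_s)_i=T_{0i}.
\end{equation}
In a realisation, $\sum_sh_s(\bm e)=h$ and $\sum_s\bm q_s=0$. Let $I_s(\bm e)$ be the set of $\omega$ for which $Q(\eta)<0$ with $\eta^\mu=(\omega,\bm e)$. It contains $\bm v_s\cdot\bm e$, and it is an interval because $Q(u)>0$ makes $Q(\eta;\zeta)$ convex in $\omega$. It is the gap between the phase velocities of the forward and backward sound waves. Equation (\ref{id}) with $\xi=u$ gives
\begin{equation}\label{key}
h_s(\bm e)+2\omega\,\bm q_s\cdot\bm e\geq0
\quad\text{for }\omega\in I_s(\bm e).
\end{equation}
By Eq.~(\ref{eom}), the charges $a^3G_{AB}\dot f^B$ are constant. So is $a^4\bm q_s$, since $T_{0i}=G_{AB}\dot f^A\ell_i^B/a$. Taking $\omega=\bm v_s\cdot\bm e$ and summing over sectors, we obtain
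\begin{equation}\label{bound}
a^4h\geq-2\sum_sa^4|\bm q_s|={\rm const}.
\end{equation}

Two kinds of regular sector always obey the NEC. The first, as found in \cite{dgnr}, is a sector with no superluminal mode. There $\det Q(\xi)\neq0$ for timelike $\xi$, so $Q(\xi)\geq0$ on the light cone by continuity from $\pm u$. Equation (\ref{id}), with $\xi$ null and $\eta\cdot U=0$, gives $T(\xi,\xi)\geq0$.

The second is a sector with at most three fields. Then some vector $m\neq0$ satisfies $m\cdot\partial\phi^A=0$ for all $A$. If $m\cdot U=0$, we have $m^2<0$ and $m^2G=Q(m)<0$. Otherwise we rescale $m$ so that $\eta=u+m$ is orthogonal to $U$. Then $\eta^2\leq0$ and
\begin{equation}
(\eta^2-1)G=Q(\eta)-Q(u)<0.
\end{equation}
In both cases $G>0$, and Eq.~(\ref{T}) implies the NEC.

Suppose now that at some time at most three sectors violate the NEC. We can choose $\bm e$ with $\bm q_s\cdot\bm e\geq0$ for all of them, by taking it orthogonal to two of their $\bm q_s$ and fixing its sign with the third. As $|\bm v_s|<1$, Eq.~(\ref{key}) gives $h_s(\bm e)+2\bm q_s\cdot\bm e\geq0$ for these sectors. For the others, the same inequality is the NEC along $(1,\bm e)$. Summing gives $h\geq0$.

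We also get $h\geq0$ if the intervals $I_s(\bm e)$ meet in pairs. They then have a common point $\omega$, at which Eq.~(\ref{key}) can be summed. We conclude that \emph{whenever $\rho+p<0$, a regular realisation has at least four superluminal sectors with at least four fields each. Moreover, in every direction two sectors have disjoint gaps, that is, they are in supersonic relative motion.}

A different obstruction applies for $c\geq1$. With at most two fields in all, $G>0$ as shown above. For the total Lagrangian $F$, isotropy requires
\begin{equation}
a^{-2}G_{AB}\ell^A_i\ell^B_j=(p-F)\delta_{ij}.
\end{equation}
The left side has rank at most two, so $p=F$ and $\ell^A_i=0$. The momenta $J_A=\partial F/\partial\dot f^A$ then obey $\dot J=Q(u)\ddot f=-3HJ$, whence
\begin{equation}\label{two}
\dot p=J_A\ddot f^A=-3H\,J^TQ(u)^{-1}J\leq0.
\end{equation}
This contradicts $p'>0$. Hence \emph{for $c\geq1$ at least three fields are needed, on any redshift interval.}

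We now carry out a reconstruction that attains all these bounds. Take four fields $\phi^0,\phi^i$, the field content of a supersolid \cite{media}, with background
\begin{equation}
\dot\phi^0=r(a)>0,\qquad \phi^i=x^i.
\end{equation}
From the $3\times3$ matrix $B^{ij}=-X^{ij}$ we form the spacetime scalars
\begin{align}
b&=(\det B)^{-1/6},&
\sigma^{ij}&=\frac{b^2}{2}\Big(B^{ij}-\frac{\delta^{ij}}{3}{\rm tr}B\Big),\nonumber\\
\alpha&=\frac{\sqrt{X^{00}}}{r(b)}-1,&
\beta^i&=\frac{b\,X^{0i}}{\sqrt{X^{00}}}.
\end{align}
On the background $b=a$, while $\alpha$, $\bm\beta$ and $\sigma$ vanish. Fix a number $0<v<1$ and a unit vector $\bm n$ in field space, and let a subscript $n$ denote contraction with $\bm n$. Our Lagrangian is
\begin{align}\label{F}
F_{\bm n}={}&-\rho(b)+q(b)\left(\beta_n+v\beta_n^2+2v\sigma_{nn}\right)\nonumber\\
&+\lambda(b)\left(\tfrac12\alpha^2-\bm\beta^2\right)-\gamma(b)\,{\rm tr}\,\sigma^2 .
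\end{align}
Here $\rho$ is the density of the given history, and $q>0$ is a smooth function such that
\begin{equation}\label{lambda}
\lambda\equiv\frac{3h+2vq}{9}>0.
\end{equation}
The function $\gamma$ will be fixed below.

Only the terms $-\rho$, $q\beta_n$ and $2vq\sigma_{nn}$ contribute to $G_{AB}$ on the background. They give
\begin{gather}
G_{00}=0,\qquad G_{0i}=aq\,n_i/r,\nonumber\\
G_{ij}=a^2\left[h\delta_{ij}-2vq\left(n_in_j-\tfrac13\delta_{ij}\right)\right].
\end{gather}
Since $F_{\bm n}=-\rho$ there, the orthonormal components of Eq.~(\ref{T}) are
\begin{gather}
T_{00}=\rho,\qquad T_{0i}=q\,n_i,\nonumber\\
T_{ij}=p\,\delta_{ij}-2vq\left(n_in_j-\tfrac13\delta_{ij}\right).\label{Tn}
\end{gather}
The equation for $\phi^0$ holds identically, and that for $\phi^i$ is
\begin{equation}\label{qeq}
n_i\,\frac{d}{dt}(a^4q)=0.
\end{equation}
We take four such sectors, with the $\bm n_s$ pointing to the vertices of a regular tetrahedron:
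\begin{equation}\label{tetra}
S_\phi=\frac14\sum_{s=1}^4\int d^4x\sqrt{-g}\,F_{\bm n_s}(X_s^{AB}).
\end{equation}
Because $\sum_s\bm n_s=0$ and $\sum_sn_s^in_s^j=\frac43\delta^{ij}$, the total energy-momentum tensor is exactly ${\rm diag}(\rho,p,p,p)$.

It remains to check regularity. In local inertial coordinates we write $\phi^0=r(t+\tau)$ and $\phi^i=(x^i+\pi^i)/a$, with $r$ and $a$ frozen. We set $\theta=\nabla\cdot\bm\pi$ and $\kappa=r'/(3r)$. Then $a^2B^{ij}=\delta^{ij}+2\varepsilon^{ij}$, where
\begin{equation}
\varepsilon^{ij}=\tfrac12\left(\partial_i\pi^j+\partial_j\pi^i-\partial_\mu\pi^i\partial^\mu\pi^j\right).
\end{equation}
To the orders required,
\begin{align}
\ln(b/a)&=-\tfrac13{\rm tr}\,\varepsilon+\tfrac13{\rm tr}\,\varepsilon^2,\qquad
\alpha=\dot\tau+\kappa\theta,\nonumber\\
\sigma^{ij}&=\left(1-\tfrac23\theta\right)\left(\varepsilon^{ij}-\tfrac13\delta^{ij}{\rm tr}\,\varepsilon\right),\\
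\beta^i&=\left(1-\tfrac13\theta-\dot\tau\right)(\dot\pi^i-\partial_i\tau)+\partial_\mu\tau\,\partial^\mu\pi^i.\nonumber
\end{align}
We drop total derivatives, which do not affect $Q$. The term $-\rho(b)$ contributes $h\dot{\bm\pi}^2+p'\theta^2/3$ to $2\mathcal L_2$. In the other terms we expand $q(b)=q-q'\theta/3$ and use Eq.~(\ref{lambda}). The result is
\begin{align}\label{L2}
2\mathcal L_2={}&\lambda(\dot\tau^2+\dot{\bm\pi}^2)
+2q\,\partial_n\tau\,(\dot\tau+v\partial_n\tau)-2\lambda(\nabla\tau)^2\nonumber\\
&-\gamma\left[(\nabla\bm\pi)^2+\tfrac13\theta^2\right]+R_1+R_2,
\end{align}
where $(\nabla\bm\pi)^2=\partial_i\pi^j\partial_i\pi^j$ and
\begin{align}
R_1={}&4\lambda\,\dot{\bm\pi}\cdot\nabla\tau-4vq\,\dot\pi_n\partial_n\tau-2q\,\nabla\tau\cdot\nabla\pi_n\nonumber\\
&+2\lambda\kappa\,\theta\dot\tau+\tfrac23(q+q')\,\theta\,\partial_n\tau,\\
R_2={}&\left(\lambda\kappa^2+\tfrac13p'\right)\theta^2-\tfrac23(q+q')\,\theta\dot\pi_n\nonumber\\
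&+2vq\left[(\nabla\pi_n)^2-\tfrac13(\nabla\bm\pi)^2\right]\nonumber\\
&-\tfrac43v(2q+q')\,\theta\left(\partial_n\pi_n-\tfrac13\theta\right).
\end{align}
Every term of $R_1$ and $R_2$ contains a spatial derivative. In the variables $(\tau,\bm\pi)$ the kinetic matrix $Q(u)$ is therefore $\lambda$ times the identity, and it is positive for either sign of $h$.

For the second condition in Eq.~(\ref{reg}) we take $\bm v=v\bm n$. This amounts to the replacements $\nabla\to\bm k$ and $\partial_t\to-vk_n$, and we may set $|\bm k|=1$. The term containing $\dot\tau+v\partial_n\tau$ vanishes, so the coefficient of $\tau^2$ is $-\lambda(2-v^2k_n^2)\leq-\lambda$. Define
\begin{equation}\label{C}
C=(3+\kappa^2)\lambda+4q+2|q'|+|p'|.
\end{equation}
We bound the remaining terms one by one, using that the matrix $n_in_j-\delta_{ij}/3$ has norm $2/3$. This gives $|R_1|\leq2C|\tau||\bm\pi|$ and $\lambda v^2k_n^2\bm\pi^2+|R_2|\leq C\bm\pi^2$. Hence
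\begin{equation}
Q\leq-\lambda\tau^2+2C|\tau||\bm\pi|-(\gamma-C)\bm\pi^2,
\end{equation}
which is negative definite for any smooth $\gamma$ with
\begin{equation}\label{gamma}
\gamma>C+C^2/\lambda .
\end{equation}
Since $\gamma$ does not enter the background equations, we are free to make this choice.

Equation (\ref{qeq}) is solved by $q=q_0a^{-4}$, and we may take $r=1$. If $a^4h$ is bounded below, a large enough $q_0$ satisfies Eq.~(\ref{lambda}) at all times. Together with Eq.~(\ref{bound}), this proves that \emph{a history has a regular, purely kinetic realisation if and only if}
\begin{equation}\label{crit}
\inf\,a^4(\rho+p)>-\infty,
\end{equation}
\emph{and sixteen fields always suffice.} Any number of crossings of $w=-1$, in either direction, is allowed. The conditions (\ref{reg}) are open, so they persist for field gradients close to those of the background, even at a crossing.

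Let us apply this to the holographic dark energy. For $c\geq1$ we can discard $\phi^0$ and keep a single sector,
\begin{equation}\label{solid}
F=-\rho(b)-\tfrac34h(b)\,{\rm tr}\,\sigma^2 .
\end{equation}
This is an elastic solid; the use of rigidity to stabilise negative pressure goes back to Bucher and Spergel \cite{bs}. Equations (\ref{Tn}) and (\ref{qeq}) with $q=0$ show that it realises the history. The expansion above gives
\begin{equation}
2\mathcal L_2=h\left[\dot{\bm\pi}^2-\tfrac34(\nabla\bm\pi)^2-\left(\tfrac14+c_a^2\right)\theta^2\right].
\end{equation}
The squared transverse and longitudinal sound speeds are $3/4$ and $1+c_a^2$, and both lie in $(0,1)$ by Eq.~(\ref{ca}). Thus \emph{for $c\geq1$ three fields describe the whole history, with subluminal sound and a positive quadratic Hamiltonian, and three is the minimum.}

For $c<1$, choose any finite $a_*$ beyond the crossing. The function $a^4\rho$ increases, and $3h>-2\rho/c$ by Eq.~(\ref{hp}). Condition (\ref{lambda}) therefore holds for $0<a\leq a_*$ with
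\begin{equation}
q(a)=\frac{\rho(a_*)}{cv}\left(\frac{a_*}{a}\right)^4 .
\end{equation}
Thus \emph{for $c<1$ sixteen fields give a regular realisation from $a=0$ to any such $a_*$, and sixteen is the minimum.} By Eq.~(\ref{crit}), no regular model of the form (\ref{action}) reaches the Big Rip itself.

This last restriction comes from the dilution of the momentum of each sector. It disappears if the sectors exchange momentum through a Wess--Zumino term (see \cite{wz} for such terms in continuous media),
\begin{equation}\label{WZ}
S_{\rm WZ}=\frac14\int d^4x\,\psi\,\det(\partial_\mu\phi_1^A),\qquad
\psi=\sum_sn_s^i\phi_s^i .
\end{equation}
This term is covariant and contains no metric, so it leaves $T_{\mu\nu}$ unchanged. The determinant is a total derivative, so the shift symmetries survive. Its cofactors have zero divergence, so the new terms in the field equations contain only first derivatives and $Q$ is also unchanged.

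On the background $\psi=0$ and the determinant equals $r$. The only effect of $S_{\rm WZ}$ is then to replace Eq.~(\ref{qeq}) by $d(a^4q)/dt=r$. For every $c>0$ we may now choose
\begin{gather}
q=\frac{\rho}{cv},\qquad r=2\left(1+\frac yc\right)Ha^4q,\nonumber\\
\lambda=\frac{2(c+1-y)}{9c}\,\rho>\frac29\,\rho .
\end{gather}
By Eqs.~(\ref{y}) and (\ref{hp}), and $H'/H=-\frac32(1+wy^2)$, both $\kappa$ and $C/\rho$ are bounded. A constant multiple of $\rho$ therefore satisfies Eq.~(\ref{gamma}). Hence \emph{with the term (\ref{WZ}), the entire holographic history is realised for every $c>0$, with Eq.~(\ref{reg}) valid at all times and with $q$, $\lambda$ and $\gamma$ bounded by constant multiples of $\rho$.}

The sectors are coupled by gravity, and one may ask whether this brings back a gradient instability. It does not. Consider linear perturbations of the metric, the fields and the dust, in de Donder gauge, on a compact time interval. Let $\delta_m$ be the density contrast of the dust and $V_i$ its covariant velocity, in comoving coordinates, and put
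\begin{equation}
\Theta=a^{-2}\partial_iV_i-\tfrac12\,\delta\dot g_{00}.
\end{equation}
For a mode of comoving wave number $k$, define
\begin{align}
\mathcal E={}&\sum_s\left(E_s+|\zeta_s|^2\right)+|\delta\dot g|^2
+\left(1+k^2/a^2\right)|\delta g|^2\nonumber\\
&+|\delta_m|^2+|V|^2+|\Theta|^2 ,
\end{align}
with $E_s$ given by Eq.~(\ref{E}). By Eq.~(\ref{reg}), all first derivatives of $\delta\phi$ and $\delta g$ are $O(\sqrt{\mathcal E})$, uniformly in $k$.

The scalar equations are Eq.~(\ref{mode}) with sources containing at most first derivatives, including those due to the time dependence of the background and to $S_{\rm WZ}$. The Einstein equations read $(\partial_t^2+k^2/a^2)\delta g_{\mu\nu}=O(\sqrt{\mathcal E})$. The dust obeys $\dot V_i=\frac12\partial_i\delta g_{00}$ and $\dot\delta_m=\Theta+O(\sqrt{\mathcal E})$. In $\dot\Theta$ the second derivatives of $\delta g_{00}$ combine into the wave operator, so $\dot\Theta=O(\sqrt{\mathcal E})$ as well. The computation that led to Eq.~(\ref{E}) now gives $|\dot{\mathcal E}|\leq\Gamma\mathcal E$, and so
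\begin{equation}\label{gron}
\mathcal E(t)\leq e^{\Gamma|t-t_0|}\,\mathcal E(t_0),
\end{equation}
with $\Gamma$ independent of $k$. This holds for all three models, including at the crossing.

The value of $c$ thus decides how much stability is attainable. For $c\geq1$ the short wavelength perturbations have a single positive energy. In a phantom phase each sector has its own, and Eq.~(\ref{key}) shows that they cannot have one in common. As for two ordinary fluids streaming supersonically through each other, gravity may then create pairs of quanta belonging to different sectors. The criterion of \cite{dgnr} forbids this, so the union of the four sectors does not meet it, in agreement with their theorem. Dimensional analysis, as in \cite{cjm}, suggests a rate per unit volume of order $\Lambda^8/M_p^4$, which is only of order $H^4$ for a cutoff $\Lambda^4\sim\rho$. This is an estimate, and we have not computed the rate.

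Other questions also remain open. Equation (\ref{gron}) does not exclude growth of Jeans type at long wavelengths, and we have not shown that the background is an attractor. The perturbations of the sixteen-field models have only tetrahedral symmetry, which a comparison with data would have to take into account. As in \cite{cruz}, the Lagrangian depends on the parameters of the history it reproduces.

In conclusion, holographic dark energy has an explicit kinetic k-essence description for every $c>0$, with positive kinetic terms and real sound speeds. The least number of fields is three for $c\geq1$ and sixteen through the phantom crossing for $c<1$. The construction covers exactly the histories for which $a^4(\rho+p)$ is bounded below, and one shift-symmetric Wess--Zumino term carries the holographic model on to the Big Rip.

\end{document}
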